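\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B^\alpha_{pq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Besov rough differential equations via the Euler scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friz and Seeger proved that rough differential equations are well posed in the Besov scale $B^\alpha_{pq}$, $\alpha>1/p$, with a locally Lipschitz It\^o--Lyons map. We give a short, self-contained proof that treats all levels and all exponents, including the critical ones, in one argument. The driver is dominated by a control, defined as the mass of a Carleson box, that is strictly superadditive under halving. Davie's induction for the Euler scheme runs with this control, and the Besov estimates are read off from pointwise ones.
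\end{abstract}

\tableofcontents

\section{Introduction}

We consider the differential equation
\begin{equation}\label{RDE}
 dY_t=f_0(Y_t)\,dt+\sum_{i=1}^n f_i(Y_t)\,d\bX^i_t,\qquad Y_0=y\in\RR^m,
\end{equation}
where $\bX$ is a rough path in the sense of Lyons \cite{Lyons}, that is, a path together with its iterated integrals up to some level $N$. Classically, $\bX$ is measured in a H\"older or variation norm. The Besov norm of $B^\alpha_{pq}$ instead takes an $L^p$ norm over the position of an increment and an $L^q$ norm over its scale. The problem is to estimate solutions, and differences of solutions, in the same scale as the driver. It was solved in \cite{FS}.

\begin{theorem}[Friz--Seeger]\label{T:main}
Let $0<\alpha<1$, $1/\alpha<p\le\infty$ and $0<q\le\infty$. Let $\bX$ be a $B^\alpha_{pq}$ rough path of level $N$, where either $\alpha>\frac1{N+1}$, or $\alpha=\frac1{N+1}$ and $q\le N+1$. For sufficiently regular vector fields, \eqref{RDE} generates a unique flow, and the solution is a locally Lipschitz function of $(y,f,\bX)$ in the Besov norms.
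\end{theorem}

The purpose of this note is a simpler proof. The precise statements are Theorems \ref{T:RDE} and \ref{T:Lip} below, which contain \cite[Theorems 4.2, 4.3, 5.6, 5.7 and 5.8]{FS}. No result on rough integration or rough differential equations is assumed.

Partial results preceding \cite{FS} are due to Pr\"omel--Trabs \cite{PT}, Friz--Pr\"omel \cite{FP} and Liu--Pr\"omel--Teichmann \cite{LPT}. The proof in \cite{FS} develops Besov sewing lemmas and two-parameter embedding and interpolation theorems. It then proves stability of controlled paths under integration and composition, and ends with a Picard iteration. Levels one and two are treated separately, and higher levels are outlined. Gupta \cite{Gupta} has extended this method, critical cases included, to time-weighted spaces.

The closest work to ours is that of Friz, Kern and Zorin-Kranich \cite{FKZ}. They show that the local $r$-variation of a path, $1/\alpha<r\le p$, inherits its Besov regularity. They extend this to differences and remainders by means of new metric groups, and combine it with localized variation estimates for differential equations. Their theorems on differential equations concern levels one and two, with $\alpha$ strictly above the critical value.

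We keep the principle of \cite{FKZ} that Besov estimates should follow from local ones. However, we need neither variation norms, nor a calculus of controlled paths, nor a fixed point argument in a path space. One induction covers every level, and the critical case differs from the others only in the proof of the elementary inequality \eqref{Dini}.

\subsection{Sewing along Carleson boxes}

Davie \cite{Davie} estimates the Euler scheme by cutting an interval at its middle. In the H\"older setting the induction closes because $2(h/2)^\theta+ch^\theta\le h^\theta$ for $\theta>1$ and small $c$. At the critical exponent one has $\theta=1$, and this gain is lost. Our main observation (Proposition \ref{P:control}) is that a Besov driver provides its own substitute: a function $v$ of intervals such that
\[
 v(I')^r+v(I'')^r+(\text{oscillation of $\bX$ on $I$})^r\le v(I)^r
\]
when $I',I''$ are the halves of $I$. Here $v(I)^r$ is the mass of the Carleson box $I\times(0,2|I|)$ for a suitable measure. The boxes over $I'$ and $I''$ fill its lower half, and the upper half pays for the oscillation. We run the induction in a Lipschitz norm on two copies of $\RR^m$, one for each set of data, so that existence and stability come from the same estimate.

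The other ingredients are known, and we include their proofs. The oscillation bound in Section \ref{S:control} is a form of the Garsia--Rodemich inequality \cite{GR}; Besov bounds for local oscillations also appear in \cite{FKZ} and in Zorin-Kranich's appendix to \cite{FS}. Euler estimates at all levels are due to Friz--Victoir \cite{FV}. Sewing of maps with Lipschitz bounds was developed by Bailleul \cite{Bailleul} and Brault--Lejay \cite{BL}, after \cite{FdLPM}, and Lemma \ref{L:compose} is a version of the four-point estimate in \cite{Davie,BL}. The idea of placing the difference of two rough paths under a subadditive functional is taken from \cite{FKZ}.

\subsection{Notation}

Fix $T>0$ and let $\Delta=\{(s,t):0\le s\le t\le T\}$. We identify $(s,t)$ with the interval $I=[s,t]$, and write $A_{st}$, $A(s,t)$ or $A(I)$ for a function on $\Delta$. A partition $\pi$ is identified both with its points and with its steps, and $|\pi|$ is its mesh. The partition of an interval into $2^j$ equal steps is $\pi_j$. Functions in $C^k$ and $C^{k,\delta}$ are bounded, with bounded derivatives, so that $C^{k+1}\subset C^{k,1}$.

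Throughout, $N\ge1$ is an integer, $0<\delta\le1$, $\gamma:=N+\delta$, and
\begin{equation}\label{parameters}
 \left\{\begin{aligned}
 &0<\alpha<1,\quad 1/\alpha<p\le\infty,\quad 0<q\le\infty,\\
 &\text{either }\gamma\alpha>1,\quad\text{or }\gamma\alpha=1\text{ and }q\le\gamma.
 \end{aligned}\right.
\end{equation}
We put
\[
 r:=\min(p,\gamma)>1,\qquad \eta:=\alpha-1/p>0,\qquad \kappa:=\eta\delta .
\]
Thus either $r\alpha>1$, or $r\alpha=1$ and $q\le r$. Constants in $\lesssim$ depend on these parameters, on $T$, on the dimensions, and on the bounds $M$ and $K$ named in the hypotheses. They never depend on a partition or on the number $\eps$ introduced in Section \ref{S:sewing}.

\section{Besov regularity and controls}\label{S:control}

\subsection{Two-parameter functions}

For measurable $A$ on $\Delta$, set
\[
 \Omega_p(A,\tau):=\sup_{0\le h\le\min(\tau,T)}\|A_{\cdot,\cdot+h}\|_{L^p(0,T-h)},\qquad
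 \|A\|_{\BB}:=\big\|\tau^{-\alpha}\Omega_p(A,\tau)\big\|_{L^q((0,T),d\tau/\tau)} .
\]
For a path $Y$, the seminorm $[Y]_{B^\alpha_{pq}}$ is this quantity for $A_{st}=Y_t-Y_s$. We abbreviate
\[
 \|A\|_{(k)}:=\|A\|_{\mathbb B^{k\alpha}_{p/k,q/k}}=\big\||A|^{1/k}\big\|_{\BB}^k .
\]
A function with $\Omega_p(A,\tau)\lesssim\tau^\beta$ for some $\beta>\alpha$ lies in $\BB$ for every $q$. In the other direction,
\begin{equation}\label{Dini}
 \Big(\int_0^\tau\Omega_p(A,h)^r\,\frac{dh}{h^2}\Big)^{1/r}\lesssim\|A\|_{\BB}\,\tau^{\alpha-1/r}\qquad\text{for }0<\tau\le T/2 .
\end{equation}
Indeed, $\Omega_p(A,\cdot)$ is monotone, so $h^{-\alpha}\Omega_p(A,h)\lesssim\|A\|_{\BB}$ for $h\le T/2$. If $r\alpha>1$, we integrate this bound. If $r\alpha=1$, the integral is $\int_0^\tau(h^{-\alpha}\Omega_p(A,h))^r\,dh/h$, and we apply the bound to the power $r-q\ge0$.

\begin{definition}\label{D:gauge}
A \emph{gauge} of size $M$ is a continuous function $a:\Delta\to[0,\infty)$ that vanishes on the diagonal, satisfies $a(s,t)\le a(s,u)+a(u,t)$ for $s\le u\le t$, and obeys
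\begin{equation}\label{gauge}
 \Big(\int_0^\tau\Omega_p(a,h)^r\,\frac{dh}{h^2}\Big)^{1/r}\le M\tau^{\alpha-1/r}\qquad\text{for }0<\tau\le T/2 .
\end{equation}
We write $\bar a(I):=\sup_{J\subset I}a(J)$.
\end{definition}

Sums of gauges are gauges, and $(t-s)^\beta$ is a gauge if $\alpha\le\beta\le1$ and $r\beta>1$. Subadditivity gives $\Omega_p(a,h)\le8\,\Omega_p(a,h/8)$, so \eqref{gauge} extends to $\tau\le4T$ with a larger constant.

\subsection{The control}

\begin{proposition}\label{P:control}
For every gauge $a$ of size $M$ there is a measurable $v:\Delta\to[0,\infty)$ with the following properties.
\begin{enumerate}[(a)]
\item If $I',I''\subset I$ do not overlap and have length at most $|I|/2$, then
\[
 v(I')^r+v(I'')^r+\bar a(I)^r\le v(I)^r .
\]
\item $|I|\le v(I)\lesssim|I|^\eta$ and $\Omega_p(v,\tau)\lesssim\tau^\alpha$.
\item $\sum_{I\in\pi}v(I)^r\to0$ as $|\pi|\to0$, uniformly over partitions of subintervals of $[0,T]$.
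\end{enumerate}
\end{proposition}

\begin{proof}
Adding $t-s$ to $a$, we may assume $a(I)\ge|I|$. The lower bound in (b) will then follow from (a).

{\it Step 1: the oscillation.} For $I=[s,t]$, define
\[
 \Theta(I):=\int_0^{|I|}\ell^{-1/p}\,\|a(\cdot,\cdot+\ell)\|_{L^p(s,t-\ell)}\,\frac{d\ell}{\ell}.
\]
We claim that $\bar a(I)\lesssim\Theta(I)$. Since $\Theta$ increases with $I$, it suffices to bound $a(I)$. Split $(s,t)$ into consecutive intervals $I_j$, $j\in\mathbb Z$, of lengths $\ell_j=2^{-|j|}|I|/3$. For any points $u_j\in I_j$, subadditivity and continuity give $a(I)\le\sum_ja(u_j,u_{j+1})$. Average over all $u_j\in I_j$. Since $u_{j+1}-u_j\le3\ell_j$, H\"older's inequality on $I_j$ yields
\[
 a(I)\lesssim\sum_j\ell_j^{-1-1/p}\int_0^{3\ell_j}\|a(\cdot,\cdot+\ell)\|_{L^p(s,t-\ell)}\,d\ell\lesssim\Theta(I).
\]

{\it Step 2: moving windows.} Let $o_h(u):=\Theta([u-h,u+h]\cap[0,T])$ for $u\in[0,T]$. Each point lies in the windows of a set of centers $u$ of measure at most $2h$. By the theorems of Minkowski and Fubini,
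\[
 \|o_h\|_{L^p}\le\int_0^{2h}\Big(\frac{2h}{\ell}\Big)^{1/p}\Omega_p(a,\ell)\,\frac{d\ell}{\ell}
 =\int_0^1\lambda^{-1/p}\,\Omega_p(a,2\lambda h)\,\frac{d\lambda}{\lambda}.
\]
By \eqref{gauge} and scaling, $\int_0^\tau\Omega_p(a,2\lambda h)^r\,dh/h^2\lesssim\lambda^{\alpha r}\tau^{\alpha r-1}$ for $\tau\le2T$. Minkowski's inequality in $L^r(dh/h^2)$ therefore gives
\begin{equation}\label{windows}
 \int_0^\tau\|o_h\|_{L^p}^r\,\frac{dh}{h^2}\lesssim\Big(\int_0^1\lambda^{\eta}\,\frac{d\lambda}{\lambda}\Big)^r\tau^{\alpha r-1}\lesssim\tau^{\alpha r-1}\qquad\text{for }\tau\le2T .
\end{equation}

{\it Step 3: the box.} For a constant $C_0$, put
\[
 v(I)^r:=C_0\int_0^{2|I|}\int_I o_h(u)^r\,du\,\frac{dh}{h^2}.
\]
The boxes over $I'$ and $I''$ do not overlap and lie in the part $h\le|I|$ of the box over $I$. If $u\in I$ and $h\ge|I|$, then $o_h(u)\ge\Theta(I)$. Hence the part $h>|I|$ contributes at least $C_0\Theta(I)^r/2$, and (a) follows from Step 1 once $C_0$ is large.

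Recall that $r\le p$. H\"older's inequality on $I$ and \eqref{windows} give $v(I)^r\lesssim|I|^{1-r/p}|I|^{\alpha r-1}=|I|^{\eta r}$. Minkowski's inequality in $L^{p/r}$ gives
\[
 \|v(\cdot,\cdot+\tau)\|_{L^p(0,T-\tau)}^r\le C_0\,\tau\int_0^{2\tau}\|o_h\|_{L^p}^r\,\frac{dh}{h^2}\lesssim\tau^{\alpha r}.
\]
This proves (b). Finally, the sum in (c) is at most $C_0\int_0^{2|\pi|}\|o_h\|_{L^r}^r\,dh/h^2$, which tends to zero because the integral in \eqref{windows} is finite.
\end{proof}

\section{A sewing lemma for maps}\label{S:sewing}

\subsection{The statement}

Given $\eps>0$, let $E:=\RR^m\times\{0,\eps\}$, with the distance $|y-y'|+|\theta-\theta'|$. A function on $E$ is a pair of functions on $\RR^m$, one on each \emph{sheet}. For such a function $g$, with values in a Euclidean space, let
\[
 \|g\|:=\sup_E|g|+\operatorname{Lip}(g).
\]
For $\RR^m$-valued $g$, we write $\id+g$ for the map $(y,\theta)\mapsto(y+g(y,\theta),\theta)$ of $E$. The difference of two such maps is an $\RR^m$-valued function. We have
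\begin{equation}\label{algebra}
 \|g\otimes g'\|\le\|g\|\,\|g'\|\qquad\text{and}\qquad\|g'\circ(\id+g)\|\le(1+\|g\|)\,\|g'\| .
\end{equation}
For a family of maps $(\phi_{st})_{(s,t)\in\Delta}$ and points $s\le t$ of a partition $\pi$, let $\phi^\pi_{st}$ be the composition of the maps $\phi_I$ over the steps $I\subset[s,t]$ of $\pi$, earliest first.

\begin{theorem}\label{T:sewing}
Let $a$ be a gauge of size $M$, and let $v$ be given by Proposition \ref{P:control}. Let $\phi_{st}=\id+g_{st}$ be jointly continuous in time and space. Assume that, for $s\le u\le t$, $\omega:=a(s,u)+a(u,t)$, and every $R:E\to\RR^m$ with $\|R\|\le1$,
\begin{align}
 \|g_{st}\|&\le Ka(s,t),\label{A1}\\
 \|\phi_{ut}\circ(\phi_{su}+R)-\phi_{st}-R\|&\le K\big(\omega^\gamma+\omega^\delta\|R\|\big).\label{A2}
\end{align}
\begin{enumerate}[(a)]
\item As the mesh of a partition $\pi$ of $[s,t]$ tends to zero, $\phi^\pi_{st}$ converges uniformly to a map $\psi_{st}$. These maps are bi-Lipschitz homeomorphisms, jointly continuous in time and space, and
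\begin{equation}\label{sewn}
 \psi_{ut}\circ\psi_{su}=\psi_{st},\qquad\|\psi_{st}-\phi_{st}\|\lesssim v(s,t)^\gamma .
\end{equation}
\item Let $Y$ be a continuous path in one sheet, and put $D_{st}:=Y_t-\phi_{st}(Y_s)$. Assume that $\|D\|_{(N)}<\infty$ and that, for each $h\in(0,T)$, the sums $\sum_{I\in\pi_j}D(I)$ over the dyadic partitions of $[s,s+h]$ tend to zero in measure as functions of $s$. Then $Y_t=\psi_{st}(Y_s)$ for all $s\le t$.
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem \ref{T:sewing}}

{\it Step 1: short intervals.} Fix a partition $\pi$. For points $s\le t$ of $\pi$, let $R_{st}:=\phi^\pi_{st}-\phi_{st}$ and $\rho_{st}:=\|R_{st}\|$. For points $s\le u\le t$ of $\pi$, and $F:=\phi_{su}+R_{su}$, we have
\[
 R_{st}=R_{su}+\big(\phi_{ut}\circ F-\phi_{st}-R_{su}\big)+R_{ut}\circ F .
\]
Suppose that the three points lie in an interval $I$ of length $h\le1$, and that $\rho_{su}\le h^\kappa$. Since $\bar a(I)\lesssim h^\eta$, the bounds \eqref{algebra}--\eqref{A2} give a constant $C_1$ with
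\begin{equation}\label{recursion}
 \rho_{st}\le e^{C_1h^\kappa}(\rho_{su}+\rho_{ut})+C_1\bar a(I)^\gamma .
\end{equation}
Put $L:=2C_1/(1-2^{-\kappa})$. As $\eta\gamma>\kappa$, we can choose $h_0\in(0,1]$ such that $2C_1e^Lv(I)^\gamma\le|I|^\kappa$ whenever $|I|\le h_0$. We claim that
\begin{equation}\label{claim}
 \rho_{st}\le2C_1e^{L(t-s)^\kappa}v(s,t)^\gamma\qquad\text{if }t-s\le h_0 .
\end{equation}
Note that \eqref{claim} implies $\rho_{st}\le(t-s)^\kappa$.

We argue by induction on the number of steps in $I=[s,t]$. If there is at most one, then $\rho_{st}=0$. Otherwise, let $h=t-s$ and let $[u,u']$ be a step containing the midpoint of $I$. The induction hypothesis applies to $[s,u]$ and $[u',t]$, and also to $[s,u']$ if $u'<t$. So we may apply \eqref{recursion} to $(s,u,u')$ and then, if $u'<t$, to $(s,u',t)$. Since $\rho_{uu'}=0$, we obtain
\begin{align*}
 \rho_{st}&\le e^{2C_1h^\kappa}\big(\rho_{su}+\rho_{u't}+2C_1\bar a(I)^\gamma\big)\\
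 &\le2C_1e^{(2C_1+2^{-\kappa}L)h^\kappa}\big(v(s,u)^\gamma+v(u',t)^\gamma+\bar a(I)^\gamma\big).
\end{align*}
Now $2C_1+2^{-\kappa}L=L$. As $\gamma\ge r$, the last bracket is at most $v(I)^\gamma$ by Proposition \ref{P:control}(a). This proves \eqref{claim}.

{\it Step 2: long intervals.} The steps of $\pi$ can be grouped greedily into at most $2T/h_0+1$ consecutive blocks, each of which is a single step or has length at most $h_0$. On each block, $\|\phi^\pi-\id\|\lesssim1$ by \eqref{A1} and \eqref{claim}. By \eqref{algebra}, the same holds on unions of blocks. Since $v\ge h_0$ on intervals longer than $h_0$, we conclude that
\begin{equation}\label{uniform}
 \|\phi^\pi_{st}-\id\|\lesssim1\quad\text{and}\quad\|\phi^\pi_{st}-\phi_{st}\|\lesssim v(s,t)^\gamma\qquad\text{for all }\pi\text{ and all }s\le t\text{ in }\pi .
\end{equation}

{\it Step 3: convergence.} Let $\pi=\{t_0<\dots<t_k\}$, and let $x_0,\dots,x_k$ lie in one sheet. Telescoping the points $\phi^\pi_{t_jt_k}(x_j)$ and using the Lipschitz bound in \eqref{uniform}, we get
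\begin{equation}\label{fan}
 |x_k-\phi^\pi_{t_0t_k}(x_0)|\lesssim\sum_{j=1}^k|x_j-\phi_{t_{j-1}t_j}(x_{j-1})| .
\end{equation}
Take $x_j=\phi^{\pi'}_{t_0t_j}(x_0)$ for a refinement $\pi'$ of $\pi$. Then $\sup_E|\phi^{\pi'}-\phi^\pi|\lesssim\sum_{I\in\pi}v(I)^\gamma$, which tends to zero with $|\pi|$ by Proposition \ref{P:control}(b) and (c). Any two partitions have a common refinement, so the limit $\psi_{st}$ exists. Partitions containing $u$ give the flow property, and \eqref{uniform} passes to the limit.

In particular, $\|\psi_{st}-\id\|\lesssim(t-s)^\eta$. With the flow property, this gives joint continuity. It also shows that $\psi_{st}$ is a bi-Lipschitz homeomorphism for small $t-s$, and hence for all $s\le t$. This proves (a).

{\it Step 4: uniqueness.} Let $c:=a+|D|^{1/N}$. This function is bounded, and $\int_0^{T/2}\Omega_p(c,\ell)^r\,d\ell/\ell^2<\infty$ by \eqref{Dini} and \eqref{gauge}. If $t-s$ is small, then $|D_{su}|\le1$ for $u\in[s,t]$. Apply \eqref{A2} with the constant function $R=D_{su}$ and evaluate at $Y_s$. Since $r\le\gamma=N+\delta$, this gives
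\[
 |D_{st}-D_{su}-D_{ut}|\lesssim\big(c(s,u)+c(u,t)\big)^{\gamma}\lesssim c(s,u)^r+c(u,t)^r ,
\]
with constants that may now depend on $Y$. For small $h$, bisect $[s,s+h]$ repeatedly. Along a subsequence, the sums $\sum_{I\in\pi_j}D(I)$ tend to zero for almost every $s$, and for such $s$,
\[
 |D_{s,s+h}|\lesssim\sum_{j\ge1}\sum_{I\in\pi_j}c(I)^r .
\]
Integrating in $s$ and using $r\le p$, we find
\[
 \mu(h):=\int_0^{T-h}|D_{s,s+h}|\,ds\lesssim\sum_{j\ge1}2^j\,\Omega_p(c,2^{-j}h)^r\lesssim h\int_0^h\Omega_p(c,\ell)^r\,\frac{d\ell}{\ell^2}=o(h).
\]
Now fix any $h\in(0,T)$, and apply \eqref{fan} to the values of $Y$ on the dyadic partitions of $[s,s+h]$:
\[
 \int_0^{T-h}\big|Y_{s+h}-\phi^{\pi_j}_{s,s+h}(Y_s)\big|\,ds\lesssim2^j\mu(2^{-j}h)\xrightarrow{j\to\infty}0 .
\]
Thus $Y_{s+h}=\psi_{s,s+h}(Y_s)$ for almost every $s$, and (b) follows by continuity. \qed

\section{Differential equations with Besov drivers}

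\subsection{Rough paths and solutions}

Let $w,z$ denote words in the letters $1,\dots,n$, with $|w|$ the length and $\emptyset$ the empty word.

\begin{definition}
A level-$N$ $B^\alpha_{pq}$ \emph{rough path} is a continuous family $\bX=(X^w)_{|w|\le N}$ of real functions on $\Delta$ such that $X^\emptyset=1$,
\[
 X^w_{st}=\sum_{w=w'w''}X^{w'}_{su}X^{w''}_{ut}\qquad\text{for }s\le u\le t\qquad\text{(Chen's relation)},
\]
and the tensors $X^{(k)}:=(X^w)_{|w|=k}$ satisfy $\|X^{(k)}\|_{(k)}<\infty$ for $1\le k\le N$. If $N\ge3$, we also require, as in \cite{FS}, that $\bX$ be geometric: $X^wX^z$ is the sum of $X^{w'}$ over the shuffles $w'$ of $w$ and $z$, for $|w|+|z|\le N$.
\end{definition}

We shall use the shuffle relation only for $|w|+|z|\le N-1$, where it is automatic if $N\le2$.

\begin{remark}
As in \cite{FS}, we work with continuous versions. This loses nothing. A rough path is the increment of a path $\mathbf x$ in the truncated tensor group, which is complete and separable for its homogeneous metric $d$. Apply the classical embedding $B^\alpha_{p\infty}\subset C^{0,\eta}$ \cite{Triebel} to the real functions $d(\mathbf x_\cdot,e)$, with $e$ in a countable dense set. It shows that $\mathbf x$ is H\"older continuous on a set of full measure, so $\mathbf x$ has a continuous version.
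\end{remark}

The vector fields are assumed to satisfy
\begin{equation}\label{fields}
 f=(f_1,\dots,f_n)\in C^{N,\delta},\qquad f_0\in C^{1,\delta},\qquad f_0=0\ \text{ if }N\alpha>1 .
\end{equation}
Thus a drift is allowed at the natural level $N=\lfloor1/\alpha\rfloor$ and in the critical case. (The precise statements in \cite{FS} have no drift.) Set $V_i\varphi:=D\varphi\,f_i$, and, for $w=i_1\cdots i_k$, set $V_w:=V_{i_1}\cdots V_{i_k}$ and $f_w:=V_w\id$. Then $V_zf_w=f_{zw}$. The \emph{Euler step} is
\[
 \phi_{st}:=\sum_{|w|\le N}f_wX^w_{st}+f_0\,(t-s).
\]
We also have
\begin{equation}\label{Faa}
 V_w\varphi=\sum_P D^{\#P}\varphi\,\big[(f_{w|B})_{B\in P}\big],
\end{equation}
where $P$ runs over the set partitions of $\{1,\dots,|w|\}$ and $w|B$ is the subword in the positions $B$. This follows by induction from the Leibniz rule: a new first letter either forms its own block or joins an existing one.

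A \emph{controlled path} \cite{Gubinelli,FS} is a family $\bY=(Y^w)_{|w|<N}$ of continuous paths in $\RR^m$, with $Y:=Y^\emptyset$, whose remainders
\[
 R^w_{st}:=Y^w_t-\sum_{z:\,|zw|<N}Y^{zw}_sX^z_{st}
\]
satisfy $\|R^w\|_{(N-|w|)}<\infty$. If there is a drift, we also subtract $f_0(Y_s)(t-s)$ from $R^\emptyset_{st}$; this does not change the class unless $N\alpha=1$.

The composition $\varphi(\bY)^w$ is defined by the right side of \eqref{Faa}, with $D^{\#P}\varphi$ evaluated at $Y$ and with $Y^{w|B}$ in place of $f_{w|B}$; see \cite{BDFT,BG}. Equation \eqref{RDE}, as an identity of controlled paths, says two things. First, $Y^{wi}=f_i(\bY)^w$. Second, the increments of $Y$ are limits of Riemann sums of
\[
 f_0(Y_s)(t-s)+\sum_{i,\,|w|<N}f_i(\bY)^w_s\,X^{wi}_{st}.
\]
By \eqref{Faa} and induction on $|w|$, the first condition means that $Y^w=f_w(Y)$. The last display then equals $\phi_{st}(Y_s)-Y_s$. This leads to the following definition.

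\begin{definition}\label{D:solution}
A \emph{solution} of \eqref{RDE} is a controlled path such that $Y_0=y$, $Y^w=f_w(Y)$ for $|w|<N$, and, for each $h\in(0,T)$, the sums over the dyadic partitions of $[s,s+h]$ satisfy
\[
 \sum_{[u,u']\in\pi_j}\big(\phi_{uu'}(Y_u)-Y_u\big)\xrightarrow{j\to\infty}Y_{s+h}-Y_s\qquad\text{in measure, as functions of }s .
\]
\end{definition}

The rough integral of \cite{FS} is a limit of these sums in a Besov quasi-norm, hence also in measure. So Definition \ref{D:solution} describes the solutions of \cite{FS}. For $N=1$ it is the Young integral equation.

\subsection{The statements}

\begin{theorem}\label{T:RDE}
Assume \eqref{parameters} and \eqref{fields}, and let $\bX$ be a level-$N$ $B^\alpha_{pq}$ rough path. For every $y\in\RR^m$, equation \eqref{RDE} has a unique solution. It is given by $Y_t=\psi_{0t}(y)$, where $\psi$ is a flow of bi-Lipschitz homeomorphisms and the uniform limit of the Euler scheme. Moreover,
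\[
 [Y]_{B^\alpha_{pq}}+\sum_{|w|<N}\|R^w\|_{(N-|w|)}\le C,
\]
where $C$ depends on the vector fields and the driver only through bounds for $\|f\|_{C^N}$, $\|f_0\|_{C^1}$ and $\|X^{(k)}\|_{(k)}$, and does not depend on $y$.
\end{theorem}

\begin{theorem}\label{T:Lip}
Let $(y,f_0,f,\bX)$ and $(\tilde y,\tilde f_0,\tilde f,\tilde\bX)$ be two sets of data as in Theorem \ref{T:RDE}. Assume that $\|f\|_{C^{N,\delta}}$, $\|f_0\|_{C^{1,\delta}}$, $\|X^{(k)}\|_{(k)}$ and their counterparts with tildes are at most $M$. Then
\begin{multline}\label{Lip}
 [Y-\tilde Y]_{B^\alpha_{pq}}+\sum_{|w|<N}\Big(\|Y^w-\tilde Y^w\|_\infty+\|R^w-\tilde R^w\|_{(N-|w|)}\Big)\\
 \lesssim|y-\tilde y|+\|f-\tilde f\|_{C^{N-1,\delta}}+\|f_0-\tilde f_0\|_{C^{0,\delta}}+\sum_{k=1}^N\|X^{(k)}-\tilde X^{(k)}\|_{(k)} .
\end{multline}
\end{theorem}

\begin{remark}
The hypotheses of \cite{FS} are $\gamma\alpha>1$ together with $\delta\alpha>1/p$, or else $\delta=1$, $\gamma\alpha=1$ and $q\le N+1$. Both are contained in \eqref{parameters}, and the condition $\delta\alpha>1/p$ is not needed here. When $p/k$ or $q/k$ is below $1$, the spaces in \cite{FS} are metrized by powers of the quasi-norms. We state \eqref{Lip} for the quasi-norms themselves, which are the quantities estimated in the proofs there.
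\end{remark}

\subsection{The Euler step}\label{SS:Euler}

Take two sets of data as in Theorem \ref{T:Lip}, and any $\eps$ larger than the right side of \eqref{Lip}. Place the first set on the sheet $\theta=0$ of $E$ and the second on the sheet $\theta=\eps$. From now on, $f_w$, $X^w_{st}$ and $\phi_{st}=\id+g_{st}$ denote the resulting objects on $E$. In particular, $X^{(k)}_{st}$ is constant on each sheet, and
\[
 \|X^{(k)}_{st}\|=\max\big(|X^{(k)}_{st}|,|\tilde X^{(k)}_{st}|\big)+\eps^{-1}|X^{(k)}_{st}-\tilde X^{(k)}_{st}| .
\]
Define
\[
 a_0(s,t):=\max_{1\le k\le N}\big(k!\,\|X^{(k)}_{st}\|\big)^{1/k}.
\]
By the choice of $\eps$, we have $\|a_0\|_{\BB}\lesssim1$. By Chen's relation and \eqref{algebra},
\[
 k!\,\|X^{(k)}_{st}\|\le\sum_{j=0}^k\binom kj a_0(s,u)^ja_0(u,t)^{k-j}=\big(a_0(s,u)+a_0(u,t)\big)^k .
\]
Together with \eqref{Dini}, this shows that $a_0$ is a gauge of size $\lesssim1$.

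If $N\alpha>1$, let $a:=a_0$. If $N\alpha\le1$, then $r>N$, so $a:=a_0+(t-s)^{1/N}$ is again a gauge. In this case we regard the symbol $0$ as one more word of length $N$, with $X^0_{st}:=t-s$; Chen's relation holds for it by additivity. In both cases,
\[
 g_{st}=\sum_{1\le|w|\le N}f_wX^w_{st},\qquad\|X^w_{st}\|\le a(s,t)^{|w|},
\]
and $a\lesssim1$ by Proposition \ref{P:control}.

Say that a function $(\varphi,\tilde\varphi)$ on $E$ is of \emph{class} $k\ge0$ if
\[
 \|\varphi\|_{C^{k+1,\delta}}+\|\tilde\varphi\|_{C^{k+1,\delta}}+\eps^{-1}\|\varphi-\tilde\varphi\|_{C^{k,\delta}}\lesssim1 .
\]
Such a function has norm $\|\cdot\|\lesssim1$. The classes decrease with $k$ and are stable under products, and differentiation lowers the class by one. As $f$ is of class $N-1$ and $f_0$ is of class $0$, each $f_w$ with $w\ne\emptyset$ is of class $N-|w|$. In particular, \eqref{A1} holds.

\begin{lemma}\label{L:compose}
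Let $F=\id+g$, with $\|g\|\lesssim1$, and let $\|R\|\lesssim1$. Then
\[
 \|\varphi\circ(F+R)-\varphi\circ F\|\lesssim
 \begin{cases}\|R\|^\delta&\text{if $\varphi$ is of class $0$},\\ \|R\|&\text{if $\varphi$ is of class $1$}.\end{cases}
\]
\end{lemma}

\begin{proof}
For $x\in E$ and $\xi\in\RR^m$, let $\Phi(x,\xi):=\varphi(x+\xi)-\varphi(x)$. On each sheet, the derivative of $\Phi$ in $x$ is $O(|\xi|^\delta)$. Its values on the two sheets differ by $O(\eps|\xi|^\delta)$. So $\Phi$ is $O(|\xi|^\delta)$-Lipschitz in $x$. It is also $O(1)$-Lipschitz in $\xi$ and vanishes at $\xi=0$. Hence $\|\Phi(F,R)\|\lesssim\|R\|^\delta+\|R\|$, which is the first bound. For the second, write the difference as $\int_0^1D\varphi\circ(F+\lambda R)\,R\,d\lambda$ and use \eqref{algebra}.
\end{proof}

\begin{lemma}\label{L:expand}
If $1\le|w|\le N$ and $\|R\|\lesssim1$, then
\[
 \Big\|f_w\circ(\phi_{st}+R)-\sum_{z:\,|zw|\le N}f_{zw}X^z_{st}\Big\|\lesssim a(s,t)^{\gamma-|w|}+
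 \begin{cases}\|R\|&\text{if }|w|<N,\\ \|R\|^\delta&\text{if }|w|=N.\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:compose}, we may assume that $R=0$. Write $\varphi=f_w$, $k=N-|w|$, $g=g_{st}$ and $a=a(s,t)$. If $k=0$, the claim is Lemma \ref{L:compose} with $F=\id$ and $R=g$. If $k\ge1$, Taylor's formula gives
\[
 \varphi\circ(\id+g)-\sum_{j=0}^k\frac1{j!}D^j\varphi\,g^{\otimes j}
 =\int_0^1\frac{(1-\lambda)^{k-1}}{(k-1)!}\big(D^k\varphi\circ(\id+\lambda g)-D^k\varphi\big)\,g^{\otimes k}\,d\lambda .
\]
Since $D^k\varphi$ is of class $0$, the right side has norm $\lesssim a^{k+\delta}$.

Insert $g=\sum_{z\neq\emptyset}f_zX^z_{st}$ into the Taylor polynomial. The terms whose words have total length above $k$ have norm $\lesssim a^{k+1}$. The remaining ones add up to
\[
 \sum_{j=0}^k\frac1{j!}\sum_{\substack{z_1,\dots,z_j\ne\emptyset\\|z_1|+\dots+|z_j|\le k}}D^j\varphi\,[f_{z_1},\dots,f_{z_j}]\,X^{z_1}_{st}\cdots X^{z_j}_{st}.
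\]
Expand the products by the shuffle relation, noting that $k\le N-1$. To choose $z_1,\dots,z_j$ and one of their shuffles is to choose a word $z$ and an ordered partition of its positions into $j$ blocks. The factor $1/j!$ removes the ordering. By \eqref{Faa}, the sum equals $\sum_{|z|\le k}V_z\varphi\,X^z_{st}=\sum_{|z|\le k}f_{zw}X^z_{st}$.
\end{proof}

\subsection{The proofs of Theorems \ref{T:RDE} and \ref{T:Lip}}

We keep the setting of subsection \ref{SS:Euler}. For Theorem \ref{T:RDE}, take the two sets of data equal.

{\it Step 1: the flow.} Let $s\le u\le t$, $\omega=a(s,u)+a(u,t)$ and $\|R\|\le1$. By Chen's relation,
\[
 \phi_{ut}\circ(\phi_{su}+R)-\phi_{st}-R
 =\sum_{1\le|w|\le N}\Big(f_w\circ(\phi_{su}+R)-\sum_{z:\,|zw|\le N}f_{zw}X^z_{su}\Big)X^w_{ut}.
\]
By Lemma \ref{L:expand}, this has norm $\lesssim\omega^\gamma+\omega\|R\|+\omega^N\|R\|^\delta$. The last term is at most $\omega^\gamma$ if $\|R\|\le\omega$, and at most $\omega^{\gamma-1}\|R\|$ otherwise. As $\omega\lesssim1$ and $\gamma-1\ge\delta$, we obtain \eqref{A2}. Theorem \ref{T:sewing}(a) now provides the flow $\psi$.

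Let $Y_t:=\psi_{0t}(y,0)$ and $\tilde Y_t:=\psi_{0t}(\tilde y,\eps)$, viewed as paths in the two sheets. Put $Y^w:=f_w(Y)$ and $\tilde Y^w:=\tilde f_w(\tilde Y)$. The starting points are at distance at most $2\eps$ in $E$, and $\psi_{0t}$ is uniformly Lipschitz. Therefore, for every function $H$ on $E$,
\begin{equation}\label{evaluate}
 |Y_s-\tilde Y_s|\lesssim\eps,\qquad|H(Y_s)|\le\|H\|,\qquad|H(Y_s)-H(\tilde Y_s)|\lesssim\eps\|H\| .
\end{equation}

{\it Step 2: the Besov estimates.} Set
\[
 b(s,t):=a_0(s,t)+(t-s)+(t-s)^{\kappa/N}v(s,t).
\]
The last two terms have $\Omega_p(\cdot,\tau)\lesssim\tau^\beta$ for some $\beta>\alpha$, by Proposition \ref{P:control}(b). Hence $\|b\|_{\BB}\lesssim1$, whatever the value of $q$. Since $v^\delta\lesssim(t-s)^\kappa$, we also have $v^{k+\delta}\lesssim b^k$ for $1\le k\le N$.

Let $|w|<N$ and $k=N-|w|$. Then
\[
 G^w_{st}:=f_w\circ\psi_{st}-\sum_{z:\,|zw|\le N}f_{zw}X^z_{st}\qquad\text{satisfies}\qquad\|G^w_{st}\|\lesssim v(s,t)^{k+\delta}.
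\]
For $w=\emptyset$ this is \eqref{sewn}. For $w\neq\emptyset$ it is Lemma \ref{L:expand} with $R=\psi_{st}-\phi_{st}$. The remainders are $R^w_{st}=H^w_{st}(Y_s)$ and $\tilde R^w_{st}=H^w_{st}(\tilde Y_s)$, where
\[
 H^w_{st}:=G^w_{st}+\sum_{|z|=k,\ z\ne0}f_{zw}X^z_{st},\qquad\|H^w_{st}\|\lesssim v(s,t)^{k+\delta}+a_0(s,t)^k\lesssim b(s,t)^k .
\]
Likewise, $\|\psi_{st}-\id\|\lesssim a_0(s,t)+(t-s)+v(s,t)^\gamma\lesssim b(s,t)$. By \eqref{evaluate}, we have the pointwise bounds
\begin{equation}\label{pointwise}
 \begin{aligned}
 |R^w_{st}|&\lesssim b(s,t)^k,&\qquad|R^w_{st}-\tilde R^w_{st}|&\lesssim\eps\,b(s,t)^k,\\
 |Y_t-Y_s|&\lesssim b(s,t),&\qquad|(Y-\tilde Y)_t-(Y-\tilde Y)_s|&\lesssim\eps\,b(s,t),
 \end{aligned}
\end{equation}
as well as $\|Y^w-\tilde Y^w\|_\infty\lesssim\eps$. Since $\|b^k\|_{(k)}=\|b\|_{\BB}^k\lesssim1$, the path $\bY$ is controlled and the left side of \eqref{Lip} is $\lesssim\eps$. Letting $\eps$ decrease to the right side of \eqref{Lip} proves that inequality.

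{\it Step 3: existence and uniqueness.} For the path just constructed, $D_{st}:=Y_t-\phi_{st}(Y_s)$ is $O(v(s,t)^\gamma)$. By Proposition \ref{P:control}(c), the Riemann sums in Definition \ref{D:solution} converge, even uniformly and along arbitrary partitions. So $\bY$ is a solution.

Conversely, for any solution,
\[
 D_{st}=R^\emptyset_{st}-\sum_{|z|=N,\ z\ne0}f_z(Y_s)X^z_{st},
\]
so that $\|D\|_{(N)}<\infty$. The convergence in Definition \ref{D:solution} says that $\sum_{I\in\pi_j}D(I)\to0$ in measure. Theorem \ref{T:sewing}(b) gives $Y_t=\psi_{0t}(y)$, and $Y$ determines $\bY$.

{\it Step 4: the constant in Theorem \ref{T:RDE}.} The bound follows from \eqref{pointwise}, but so far its constant depends on $\|f\|_{C^{N,\delta}}$ and $\|f_0\|_{C^{1,\delta}}$. To remove this dependence, take the two sets of data equal and make three replacements: $\|\cdot\|$ becomes the supremum norm, $\delta$ becomes $1$ (which preserves \eqref{parameters}), and ``class $k$'' means $\|\varphi\|_{C^{k+1}}\lesssim1$. Bounds on $\|f\|_{C^N}$ and $\|f_0\|_{C^1}$ then suffice for $f_w$ to be of class $N-|w|$. The inequalities \eqref{algebra} remain true, and Lemma \ref{L:compose} becomes the mean value theorem. Apart from the triangle inequality, nothing else about the norm was used to prove Lemma \ref{L:expand}, \eqref{A1}, \eqref{A2} and \eqref{uniform}, so these hold in the new sense. The bound \eqref{uniform} passes to the limit $\psi$ already constructed. Step 2 then gives the left column of \eqref{pointwise} with constants of the required form. \qed

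\end{document}
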